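\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\End{\operatorname{End}}
\newcommand\trace{\operatorname{trace}}
\newcommand\SU{\operatorname{SU}}
\newcommand\GL{\operatorname{GL}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gc{\mathfrak{c}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gi{\mathfrak{i}}
\newcommand\gj{\mathfrak{j}}
\newcommand\gk{\mathfrak{k}}
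\newcommand\gl{\mathfrak{l}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gn{\mathfrak{n}}
\newcommand\gq{\mathfrak{q}}
\newcommand\gr{\mathfrak{r}}
\newcommand\gs{\mathfrak{s}}
\newcommand\gz{\mathfrak{z}}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\hol{\mathfrak{hol}}
\renewcommand\theenumi{\roman{enumi}}

\begin{document}

\title{On the affine group of a reductive homogeneous manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\it Mathematics Subject Classification}. Primary 53C30; Secondary 53C05, 53C29}

\thanks{{\it Key words and phrases}. Reductive homogeneous space, naturally reductive, canonical connection, transvection group, affine group, isometry group}

\begin{abstract}
For a compact normal homogeneous space, Reggiani showed that the connected affine group of the canonical connection is generated by the transvections and by flows of invariant fields. We prove that this holds for every reductive homogeneous space that is compact or has finite invariant volume. No metric is assumed, and the transitive group may be non-compact. In infinite volume the statement fails, and we compute the missing factor for an arbitrary Riemannian naturally reductive space. This yields the connected isometry group of non-compact naturally reductive spaces. Finally, we show that the original formula holds on every compact Riemannian manifold with parallel skew torsion, homogeneous or not.
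\end{abstract}

\maketitle

\section{Introduction}

A reductive homogeneous space $M$ carries a canonical connection $\nabla^c$, whose torsion and curvature are parallel. There are two evident sources of affine transformations of $\nabla^c$. One is the transvection group $\Tr(\nabla^c)$, the smallest transitive group having $\nabla^c$ as a canonical connection. The other consists of the flows of certain $\Tr(\nabla^c)$-invariant fields. One would like to know when these generate $\Aff_0(\nabla^c)$, the identity component of the affine group.

Reggiani \cite[Theorem 1.1]{R} proved that they do if $M=G/H$ is compact and normal homogeneous. In that case $\Aff_0(\nabla^c)$ is the almost direct product of the semisimple part of $G$ and the group generated by the $G$-invariant fields. Compact naturally reductive spaces are treated in a remark of the same paper and by Olmos and Reggiani \cite[Section 3]{OR2}. The resulting description of the isometry group was recently used in the construction of counterexamples to Wolf's homogeneity conjecture \cite{YZ}.

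In \cite{R,OR2} one first shows that $\Aff_0(\nabla^c)$ is a compact group of isometries, and then takes an ideal complementary to the transvection algebra. In general the affine group of a compact reductive space is not compact, even if the space is simply connected (Remark \ref{noncompact}). Our main result is that the conclusion holds nevertheless.

\begin{teo}\label{main}
Let $M$ be a connected reductive homogeneous space with canonical connection $\nabla^c$. Write $M=G/H$ with $G=\Tr(\nabla^c)$, and let $\gg=\gh\oplus\gm$ be the reductive decomposition. Assume that $M$ is compact, or that it has a non-zero finite $G$-invariant measure. Then
$$\Aff_0(\nabla^c)=G\cdot K,$$
where $K$ is the connected group whose Lie algebra $\gk$ consists of the $G$-invariant fields with value at $eH$ in
$$\gm_0=\{X\in\gm:\ \Ad(h)X=X \text{ for all } h\in H,\ \ [X,\gm]\subset\gm\}.$$
The groups $G$ and $K$ commute, and $\gg\cap\gk$ is the center of $\gg$.
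\end{teo}

For naturally reductive spaces, of any signature, $\gk$ contains all the $G$-invariant fields (Proposition \ref{allfields}). If moreover $G$ is compact, its connected center lies in $K$, and one recovers the almost direct product of \cite{R,OR2}.

The proof studies how the reductive complement varies with the base point. The projections onto these complements form a bounded orbit in a linear representation of the affine group, and this boundedness replaces the compactness of the group. The principle behind it goes back to Furstenberg \cite{F}. Baues, Globke and Zeghib \cite{BGZ} applied it, in a similar way, to the bilinear forms that an indefinite metric induces on its isometry algebra.

\smallbreak

Theorem \ref{main} is false in infinite volume, as the Euclidean space and the $5$-dimensional Heisenberg group show. For Riemannian naturally reductive spaces we can say exactly what is missing. Keep $G=\Tr(\nabla^c)$, let $\gn$ be the nilradical of $\gg$ and let $\gz(\cdot)$ denote the center of a Lie algebra. Define $E$ and $W$ by
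$$E=\gm\cap\gz(\gg),\qquad \gm\cap\gn=E\oplus W\quad\text{(orthogonal sum)}.$$
The universal cover of $G$ splits as $E\times G'$ (see Section \ref{natred}). Let $E_0\subset E$ be the span of the projection of its isotropy subgroup. Thus $E_0=0$ if $M$ is simply connected. Let $\gh_W\subset\so(W)$ be the image of $\gh$, and let $\so(W)^{\gh}$ be the centralizer of $\gh_W$ in $\so(W)$.

\begin{teo}\label{main2}
Let $M=G/H$ be any connected Riemannian naturally reductive space, with $G=\Tr(\nabla^c)$. Then
$$\gl=\{D\in\mathfrak{gl}(E): D(E_0)=0\}\oplus\so(W)^{\gh}$$
is the Lie algebra of a connected group $L$ of affine transformations fixing $eH$, and
$$\Aff_0(\nabla^c)=G\cdot K\cdot L,$$
where $K$ is generated by all the $G$-invariant fields. Moreover,
$$\mathfrak{aff}(\nabla^c)/(\gg+\gk)\simeq\gl/\gz(\gh_W).$$
In particular, $\Aff_0(\nabla^c)=G\cdot K$ if and only if $E_0=E$ and $\so(W)^{\gh}=\gz(\gh_W)$.
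\end{teo}

The structure of non-compact naturally reductive spaces was studied by Gordon \cite{Go} and Storm \cite{S1,S2}. For nilmanifolds, the intertwining operators $\so(W)^\gh$ occur in Lauret's description of the isometry group \cite{L}; see \cite{LRV} for a Lorentzian analogue. The skew derivations that we have to control form the algebra $\gs(\gg)$ of Storm, who describes it in \cite{S1} for semisimple $\gg$. Our proof is direct and does not use these structure theorems.

To pass from affine transformations to isometries we use the following consequence of the skew-torsion holonomy theorem of \cite{OR1}.

\begin{teo}[{\cite[Theorem 2.1]{OR2}}]\label{unique}
A simply connected irreducible Riemannian naturally reductive space has only one naturally reductive canonical connection, unless it is a sphere, a compact Lie group with a bi-invariant metric, or the symmetric dual of such a group.
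\end{teo}

In \cite{OR2} the isometry group is computed only for compact spaces. Theorem \ref{main2} removes this restriction.

\begin{cor}\label{isom}
Let $M$ be a Riemannian naturally reductive space whose universal cover is irreducible and not symmetric. Then
$$\Iso_0(M)=G\cdot K\cdot L,$$
where $L$ is the connected centralizer of $\gh_W$ in $\operatorname{SO}(W)$, a product of special orthogonal, unitary and symplectic groups.
\end{cor}

The reducible case follows from this one (Remark \ref{reducible}).

\smallbreak

Finally, one may keep the metric and the compactness, and give up homogeneity. For an arbitrary connection $\nabla$, let $\Tr(\nabla)$ be the connected group of affine transformations that preserve every holonomy subbundle of the frame bundle.

\begin{teo}\label{skew}
Let $M$ be a compact connected Riemannian manifold and let $\nabla$ be a metric connection with parallel, totally skew-symmetric torsion. Then
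$$\Aff_0(\nabla)=\Tr(\nabla)\cdot K,$$
where $K$ is generated by the $\nabla$-parallel fields and commutes with $\Tr(\nabla)$.
\end{teo}

This applies, for instance, to Sasakian and nearly K\"ahler manifolds. For zero torsion it is a theorem of Kostant \cite{K1}, whose integration argument we adapt. The metric and the homogeneity under transvections cannot both be dropped (Remark \ref{torus}).

\section{Preliminaries}\label{prelim}

The facts collected here are classical; see \cite[Chapters VI and X]{KN} and \cite{Kow}. Let $M=G/H$ be connected, with $G$ acting effectively, and put $p=eH$. Let $\gg=\gh\oplus\gm$, where $\gm$ is $\Ad(H)$-invariant. The canonical connection is the $G$-invariant connection for which the natural lift of each $X\in\gm$ to the frame bundle is horizontal over $p$. Every $G$-invariant tensor is $\nabla^c$-parallel. The torsion and the curvature at $p$ are
$$T(X,Y)=-[X,Y]_\gm,\qquad R(X,Y)=-\ad([X,Y]_\gh)|_\gm,\qquad X,Y\in\gm\simeq T_pM.$$
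We write $T_X=T(X,\cdot)$.

Let $A=\Aff_0(\nabla^c)$, with Lie algebra $\ga$. For $q\in M$, the isotropy algebra $\ga_q$ acts faithfully on $T_qM$. Let $\gm_q$ be the subspace of those $X\in\ga$ whose natural lift is horizontal over $q$. Then $\gm_q\cap\ga_q=0$ and $\gm\subset\gm_p$. Hence $\gm_p=\gm$ and
\begin{equation}\label{decomp}
\ga=\ga_q\oplus\gm_q,\qquad \Ad(f)\gm_q=\gm_{f(q)}\qquad (q\in M,\ f\in\Aff(\nabla^c)).
\end{equation}
In particular $[\ga_q,\gm_q]\subset\gm_q$. It follows that $\gm+[\gm,\gm]$ is an ideal of $\ga$, and that it contains every $\gm_q$. This ideal is the Lie algebra of $\Tr(\nabla^c)$, a transitive normal subgroup of $\Aff(\nabla^c)$. Replacing $G$ by $\Tr(\nabla^c)$ changes neither $\gm$ nor $\nabla^c$.

\emph{Until the end of Section \ref{natred} we assume that $G=\Tr(\nabla^c)$.} So $G$ is connected and $\gm$ generates $\gg$. We denote by $\widetilde G$ the universal cover of $G$, and by $\widetilde H\subset\widetilde G$ the isotropy group at $p$.

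We \emph{define} $\gk$ to be the centralizer of $\gg$ in $\ga$, and $K$ to be the corresponding connected subgroup. Lemma \ref{deriv} shows that this agrees with the definition in Theorem \ref{main}. Note that $\gk$ is an ideal of $\ga$ and that $\gg\cap\gk=\gz(\gg)$. Since $\gk$ consists of $G$-invariant fields,
\begin{equation}\label{free}
\gk\cap\ga_q=0\qquad\text{for all } q\in M.
\end{equation}

The space $M$ is naturally reductive if it is given an invariant metric for which $T$ is totally skew-symmetric. Whenever a metric connection has parallel skew torsion, the first Bianchi identity gives the pair symmetry
\begin{equation}\label{pair}
\langle R(X,Y)Z,U\rangle=\langle R(Z,U)X,Y\rangle
\end{equation}
(see \cite{AFF}; the computation does not depend on the signature).

\section{Invariant fields and inner derivations}

We first express the problem in terms of derivations of $\gg$.

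\begin{lema}\label{deriv}
\begin{enumerate}
\item The map $D\mapsto\ad(D)|_\gg$ identifies $\ga_p$ with the algebra of derivations $D$ of $\gg$ such that $D\gm\subset\gm$ and the automorphisms $e^{tD}$ of $\widetilde G$ preserve $\widetilde H$.
\item An element of $\ga_p$ lies in $\gg+\gk$ if and only if it is an inner derivation of $\gg$.
\item Evaluation at $p$ maps $\gk$ isomorphically onto $\gm_0$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) The map is injective by \eqref{free}. If $f\in A$ fixes $p$, then conjugation by $f$ is an automorphism of $G$ that preserves $H$ and, by \eqref{decomp}, also $\gm$. Conversely, an automorphism $\alpha$ of $\widetilde G$ preserving $\widetilde H$ and $\gm$ induces the diffeomorphism $g\cdot p\mapsto\alpha(g)\cdot p$. This map is affine, because $\nabla^c$ is determined by $(\widetilde G,\widetilde H,\gm)$, and conjugation by it induces $\alpha$.

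(ii) For $Y\in\gg$, we have $\ad(D)|_\gg=\ad(Y)|_\gg$ if and only if $D-Y\in\gk$.

(iii) Let $X+D\in\gk$, with $X\in\gm$ and $D\in\ga_p$. Since $\Ad(H)$ fixes $X+D$, it fixes $X$. Also $[X,\gm]=[D,\gm]\subset\gm$, so $X\in\gm_0$. Conversely, if $X\in\gm_0$, then $\exp(tX)$ centralizes $\widetilde H$. By (i), $\ad(X)|_\gg$ is given by some $D\in\ga_p$, and then $X-D\in\gk$. Injectivity is \eqref{free}.
\end{proof}

\begin{prop}\label{allfields}
If $M$ is naturally reductive, of any signature, then every $G$-invariant field is a Killing field and belongs to $\gk$.
\end{prop}

\begin{proof}
An invariant field is $\nabla^c$-parallel, hence Killing because the torsion is skew (this is \cite[Lemma 2.3]{OR2}). Its value $X\in\gm$ is fixed by $H$, so $R(\cdot,\cdot)X=0$. By \eqref{pair}, $R(X,\cdot)=0$, that is, $[X,\gm]\subset\gm$. Thus $X\in\gm_0$.
\end{proof}

\begin{nota}
In general not every invariant field is affine. Let $M=\SU(3)/H$ with $H=\{\operatorname{diag}(z,z,z^{-2}):|z|=1\}$, and write $\su(3)=\gh\oplus\su(2)\oplus\C^2$. Choose a non-zero linear map $\phi:\su(2)\to\gh$ and put
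$$\gm=\{X+\phi(X):X\in\su(2)\}\oplus\C^2.$$
The invariant fields form a $3$-dimensional space. But $X+\phi(X)\in\gm_0$ if and only if $\phi([X,\su(2)])=0$, so $\dim K=1$.
\end{nota}

\section{The affine group in finite volume}\label{finite}

In this section $M$ is compact or has a non-zero finite $G$-invariant measure. This hypothesis is used only through the next lemma, a standard form of Furstenberg's argument \cite{F}.

\begin{lema}\label{bounded}
Let $\rho:A\to\GL(U)$ be a finite-dimensional real representation, and let $\Phi:M\to U$ be an equivariant map whose image spans $U$. Then $\rho(A)$ has compact closure in $\GL(U)$.
\end{lema}

\begin{proof}
The map $\Phi$ is continuous, and it suffices to prove that the orbit $\Phi(M)$ is bounded. This is clear if $M$ is compact. Suppose that $\mu$ is a finite invariant measure; by homogeneity it is positive on non-empty open sets. Choose points $q_1,\dots,q_d$ whose images form a basis of $U$. Choose compact neighborhoods $C_i$ of $q_i$ such that $\Phi(x_1),\dots,\Phi(x_d)$ is a basis whenever $x_i\in C_i$ for all $i$. Finally, choose a compact set $C$ with $\mu(M\setminus C)<\min_i\mu(C_i)$.

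For every $g\in G$, each set $g\cdot C_i$ meets $C$. So $\rho(g)$ sends some basis, taken from a fixed compact family of bases, into the bounded set $\Phi(C)$. Hence $\rho(G)$ is bounded, and so is $\Phi(M)=\rho(G)\Phi(p)$.
\end{proof}

Let $P_q\in\End(\ga)$ be the projection onto $\gm_q$ along $\ga_q$. By \eqref{decomp},
$$P_{f(q)}=\Ad(f)P_q\Ad(f)^{-1}.$$
Let $U\subset\End(\ga)$ be the span of all the $P_q$. By Lemma \ref{bounded}, the action of $A$ on $U$ preserves an inner product. The kernel of the corresponding homomorphism $\ga\to\so(U)$ is the ideal
$$\gc=\{Y\in\ga:\ [Y,\ga_q]\subset\ga_q \text{ and } [Y,\gm_q]\subset\gm_q\text{ for all } q\in M\}.$$
A skew-symmetric nilpotent operator on a Euclidean space is zero. Therefore
\begin{equation}\label{nilp}
\text{$Y\in\gc$ whenever $\ad(Y)$ is nilpotent on $\ga$.}
\end{equation}
Let $\bar P$ be the average of $P_p$ over the closure of the image of $A$ in $\GL(U)$. It commutes with $\ad(\ga)$ and lies in the closed convex hull of the $P_q$. In particular, $\bar P(\ga)\subset\gg$.

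\begin{lema}\label{key}
\begin{enumerate}
\item The space $\gi=\gc\cap\gm_q$ is an ideal of $\ga$ that does not depend on $q$. It satisfies $[\ga_q,\gi]=0$ and $[\gg,\gc]\subset\gi$.
\item If $Y\in\gc$, then $Y-\bar PY\in\gk$. In particular, $\gc\subset\gg+\gk$.
\item $[\ga_q,[\ga,\gc]]=0$ for all $q\in M$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) By the definition of $\gc$ and by \eqref{decomp},
$$[\ga_q,\gc\cap\gm_q]\subset\ga_q\cap\gm_q=0,\qquad [\gm_q,\gc]\subset\gc\cap\gm_q.$$
So $\gc\cap\gm_q$ is an ideal. These ideals are conjugate under the connected group $A$, hence they coincide. Since $\gm$ generates $\gg$, the second inclusion gives $[\gg,\gc]\subset\gi$.

(ii) Every $P_q$ is the identity on $\gi$, and hence so is $\bar P$. For $X\in\gg$ we have $[X,Y]\in\gi$, so
$$[X,Y-\bar PY]=[X,Y]-\bar P[X,Y]=0.$$

(iii) Let $Z=[X,Y]$ with $X\in\ga$ and $Y\in\gc$. Since $\ad(Y)$ commutes with all the projections, $P_xZ=[P_xX,Y]\in\gi$ for every $x\in M$. Hence $\bar PZ\in\gi$. Let $D\in\ga_q$. By (i) and (ii),
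$$[D,Z]=[D,Z-\bar PZ]\in\gk.$$
On the other hand $[D,Z]\in\ga_q$, because $Z\in\gc$. By \eqref{free}, $[D,Z]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{deriv}(iii), it remains to show that $\ga=\gg+\gk$. Let $\gj$ be the span of all the isotropy algebras $\ga_q$. This subspace is $\Ad(A)$-invariant, so it is an ideal, and $\ga=\gg+\gj$. Let $\gj=\gs\oplus\gr$ be a Levi decomposition. The radical $\gr$ is an ideal of $\ga$. We show that both $\gr$ and $\gs$ lie in $\gg+\gk$.

The image of $\gj$ in $\so(U)$ is a compact Lie algebra, so its solvable ideals are central. Thus $[\gj,\gr]\subset\gc$, and Lemma \ref{key}(iii) gives
\begin{equation}\label{three}
[\gj,[\gj,[\gj,\gr]]]=0.
\end{equation}
In particular $\gr$ is a nilpotent ideal of $\ga$, so its elements are $\ad$-nilpotent on $\ga$. By \eqref{nilp} and Lemma \ref{key}(ii), $\gr\subset\gc\subset\gg+\gk$.

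By \eqref{three} and complete reducibility, the semisimple algebra $\gs$ acts trivially on $\gr$. So $\gs$ is the last term of the derived series of $\gj$, and it is therefore an ideal of $\ga$. Write $\gs=(\gs\cap\gg)\oplus\gs'$ as a sum of ideals of $\gs$. A semisimple ideal is a direct factor, so $\gs'$ is an ideal of $\ga$. Then $[\gs',\gg]\subset\gs'\cap\gg=0$, which means that $\gs'\subset\gk$.
\end{proof}

Together with Proposition \ref{allfields}, the theorem gives the following statement. In the compact Riemannian case it is proved in \cite{R}, by an argument that needs a definite metric.

\begin{cor}
For a pseudo-Riemannian naturally reductive space of finite volume, $\Aff_0(\nabla^c)\subset\Iso(M)$.
\end{cor}

\begin{nota}\label{noncompact}
Theorem \ref{main} cannot be reduced to compact groups by passing to a cover. The following space is of the kind considered in \cite{BGZ}. Let $\phi$ be a linear isomorphism from $\R^3$ onto a Cartan subalgebra $\mathfrak t$ of $\su(4)$, and put
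$$G=(\SU(2)\ltimes_{\Ad}\R^3)\times\SU(4),\qquad H=\{(e,v,\exp\phi(v)):v\in\R^3\}.$$
Then $M=G/H$ is diffeomorphic to $\SU(2)\times\SU(4)$, so it is compact and simply connected. The complement $\gm=\su(2)\oplus\R^3\oplus\mathfrak t^\perp$ is $\Ad(H)$-invariant and generates $\gg$. The holonomy group $\Ad(H)|_\gm$ is unbounded, so $\nabla^c$ preserves no Riemannian metric and $\Aff_0(\nabla^c)$ is not compact. Here $\gm_0=\R^3$, and the theorem gives $\Aff_0(\nabla^c)=G\cdot K$ with $K$ a $3$-torus.
\end{nota}

\begin{nota}
{\it The other components.} Let $\widehat K$ be the centralizer of $G$ in $\Aff(\nabla^c)$. As in Lemma \ref{deriv}, the quotient $\Aff(\nabla^c)/(G\cdot\widehat K)$ is the group of automorphisms of $G$ preserving $H$ and $\gm$, modulo those that are inner. Theorem \ref{main} says that this quotient is discrete. It may be infinite: for a torus it is $\GL(n,\mathbb Z)$.
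\end{nota}

\section{Non-compact naturally reductive spaces}\label{natred}

Now $M$ is an arbitrary Riemannian naturally reductive space. By a theorem of Kostant \cite{K2} (see also \cite{S2}), the transvection algebra $\gg$ has a non-degenerate invariant symmetric bilinear form $B$ such that $B(\gh,\gm)=0$ and $B|_\gm$ is the metric. Orthogonal complements are taken in $\gg$ with respect to $B$.

Put $V=\gm\cap\gn=E\oplus W$. Since $B$ is positive definite on $V$, we have $\gg=V\oplus V^\perp$, and likewise for $E$ and $W$. The decomposition $\gg=E\oplus E^\perp$ is a sum of ideals. It gives the splitting $\widetilde G=E\times G'$ used in the introduction.

\begin{lema}\label{structure}
\begin{enumerate}
\item $W^\perp$ is a subalgebra, $[W^\perp,W]\subset W$, and $\ad(W^\perp)|_W=\gh_W$.
\item $[W,W]\subset\gn\cap W^\perp$ and $[\gn\cap W^\perp,W]=0$.
\item If $w\in W$ and $[w,W]=0$, then $w=0$.
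\item $\widetilde H$ lies in the connected subgroup $F\subset\widetilde G$ with Lie algebra $W^\perp$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) From $V=\gh^\perp\cap\gn$ we get $V^\perp=\gh+\gn^\perp$, and so $W^\perp=\gh+\gn^\perp+E$. By the invariance of $B$, the space $\gn^\perp$ is an ideal that commutes with $\gn$. Moreover, $E$ is central and $\gh$ preserves $W$. This proves (i).

(ii) An element of $\gn\cap W^\perp$ acts on $W$ by an operator that is both skew and nilpotent, hence zero. So $\gn\cap W^\perp$ is an ideal of $\gn=W\oplus(\gn\cap W^\perp)$. The quotient, identified with $W$, is a nilpotent Lie algebra for which the inner product $B|_W$ is invariant. It is therefore abelian.

(iii) For $x\in W^\perp$ and $w'\in W$ we have $B([x,w],w')=B(x,[w,w'])=0$. Since $[x,w]\in W$, it follows that $[x,w]=0$. So $w$ is central, and $w\in E\cap W=0$.

(iv) We have $\gg=\gn+W^\perp$, hence $\widetilde G=\exp(\gn)F$. By (ii), $\widetilde G=\exp(W)F$. Let $h=\exp(w)f\in\widetilde H$, with $w\in W$ and $f\in F$. The map $\Ad(h)$ preserves $\gm$, $\gn$, $E$ and $B$, so it preserves $W$. By (i), so does $\Ad(f)$. Hence, using (ii),
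$$\Ad(\exp w)w'=w'+[w,w']\in W\qquad\text{for all } w'\in W.$$
Thus $[w,W]\subset W\cap W^\perp=0$, and $w=0$ by (iii).
\end{proof}

We extend each endomorphism of $V$ to $\gg$ by zero on $V^\perp$. The extension vanishes on $\gh$ and preserves $\gm$.

\begin{lema}\label{existence}
Every element of $\mathfrak{gl}(E)\oplus\so(W)^\gh$ is a derivation of $\gg$, and $\gl\subset\ga_p$.
\end{lema}

\begin{proof}
Any $D\in\mathfrak{gl}(E)$ is a derivation, since $E$ is an abelian direct factor of $\gg$. If $D(E_0)=0$, then $e^{tD}$ fixes $\widetilde H\subset E_0\times G'$ pointwise.

Let $D\in\so(W)^\gh$. By Lemma \ref{structure}, the $3$-form $B([x,y],z)$ has only two components. One lies in $\Lambda^3W^\perp$. The other lies in $W^\perp\otimes\Lambda^2W$ and is given by the operators in $\ad(W^\perp)|_W=\gh_W$. Both are annihilated by $D$. As $D$ is $B$-skew, it is a derivation. The automorphisms $e^{tD}$ fix $F$ pointwise, and $\widetilde H\subset F$.

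In both cases Lemma \ref{deriv}(i) gives $D\in\ga_p$.
\end{proof}

The next proposition shows that, up to inner derivations, no others occur.

\begin{prop}\label{inner}
Let $D$ be a derivation of $\gg$ with $D\gh=0$ and $D\gm\subset\gm$. Then $D$ preserves $E$, $E^\perp$ and $W$. Its restriction $D_V$ to $V$ belongs to $\mathfrak{gl}(E)\oplus\so(W)^\gh$, and $D-D_V$ is inner.
\end{prop}

\begin{proof}
We first show that $D$ is skew away from $E$. On $\gm$, the operator $D$ commutes with $\gh$ and annihilates the tensors $T$ and $R$. Write $D|_\gm=D^-+S$, with $D^-$ skew and $S$ symmetric. Adding the identity $[D,T_X]=T_{DX}$ to its transpose gives $[S,T_X]=0$. In the same way $S$ commutes with $\gh$. So the eigenspaces $\gm^\lambda$ of $S$ are invariant under $\gh$ and under every $T_X$.

Let $X\in\gm^\lambda$ and $Y\in\gm^\mu$, with $\lambda\neq\mu$. Then $T(X,Y)\in\gm^\lambda\cap\gm^\mu=0$, and $B([X,Y],\gh)=B(X,[Y,\gh])=0$. Hence $[\gm^\lambda,\gm^\mu]=0$. By the Jacobi identity, $R(\gm^\lambda,\gm^\lambda)\gm^\mu=0$ as well. Therefore $T=\sum T^\lambda$ and $R=\sum R^\lambda$, where $T^\lambda$ and $R^\lambda$ are tensors on $\gm^\lambda$, and
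$$S\cdot T=-\sum\lambda T^\lambda,\qquad S\cdot R=-2\sum\lambda R^\lambda.$$
We have $\langle D^-\cdot T^\mu,T^\lambda\rangle=0$ for all $\lambda,\mu$. For $\lambda=\mu$ this holds because $D^-$ is skew, and for $\lambda\ne\mu$ because $D^-$ acts on one index at a time. The same is true for $R$. Consequently,
$$0=\langle D\cdot T,T^\lambda\rangle=-\lambda|T^\lambda|^2,\qquad 0=\langle D\cdot R,R^\lambda\rangle=-2\lambda|R^\lambda|^2.$$
So, for $\lambda\neq0$, we get $[\gm^\lambda,\gm]=0$, that is, $\gm^\lambda\subset E$. Thus $S$ preserves $E$ and vanishes on $\gm\cap E^\perp$.

Being a derivation, $D$ preserves $\gz(\gg)$ and $\gn$, hence $E$ and $V$. Then $D^-$ preserves $E$, so $D$ preserves $\gm\cap E^\perp$ and is skew there. It follows that $D$ preserves $E^\perp$ and $W$, and that $D|_W\in\so(W)^\gh$.

By Lemma \ref{existence}, $D'=D-D_V$ is a derivation. It vanishes on $\gh+V$, maps $\gg$ into $\gm$ and is skew on $\gm$. In particular, $\ker(D')^2=\ker D'$. Let $\gr$ be the radical of $\gg$. Every derivation maps the radical into the nilradical, so $D'\gr\subset\gn\cap\gm=V$. Hence $(D')^2\gr=0$, and so $D'\gr=0$.

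Let $\gq$ be the centralizer of $\gr$, a characteristic ideal of $\gg$. For $x\in\gg$ and $y\in\gr$ we have $[D'x,y]=D'[x,y]-[x,D'y]=0$, so $D'\gg\subset\gq$. The radical $\gq\cap\gr$ of $\gq$ is central in $\gq$. Hence $\gq=\gs\oplus(\gq\cap\gr)$, where $\gs=[\gq,\gq]$ is a semisimple ideal of $\gg$. Write $\gg=\gs\oplus\gs'$, with $\gs'$ the centralizer of $\gs$. Both ideals are $D'$-invariant, and $D'\gs'\subset\gq\cap\gs'\subset\gr$. So $(D')^2\gs'=0$, and then $D'\gs'=0$. Since all derivations of $\gs$ are inner, $D'$ is inner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The description of $K$ is Proposition \ref{allfields}, and the existence of $L$ is Lemma \ref{existence}. Give $\ga_p\subset\mathfrak{gl}(\gm)$ the inner product induced by the metric, which is $\ad(\gh)$-invariant. Since $\gh=\gg\cap\ga_p$ is an ideal of $\ga_p$, its orthogonal complement in $\ga_p$ commutes with $\gh$.

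Let $D$ belong to this complement, so that Proposition \ref{inner} applies. The automorphisms $e^{tD}$ preserve $\widetilde H$ and both factors of $\widetilde G=E\times G'$. The projection of $\widetilde H$ to $E$ is countable, because $\gh\subset E^\perp$. By continuity, $e^{tD}$ fixes this projection pointwise, so $D(E_0)=0$. Thus $D_V\in\gl$. The element $D-D_V$ of $\ga_p$ is an inner derivation, so it lies in $\gg+\gk$ by Lemma \ref{deriv}(ii). This proves that $\ga=\gg+\gk+\gl$. As $G\cdot K$ is a normal subgroup, $A=G\cdot K\cdot L$.

It remains to show that the inner derivations in $\gl$ are exactly the elements of $\gz(\gh_W)$. Suppose that $D=\ad(w+y)\in\gl$, with $w\in W$ and $y\in W^\perp$. Then $D|_E=0$. Since $D$ preserves $W$ and $[w,W]\subset W^\perp$, we get $D|_W=\ad(y)|_W\in\gh_W$. Hence $D\in\gh_W\cap\so(W)^\gh=\gz(\gh_W)$.

Conversely, let $D\in\gz(\gh_W)$. As $\gh$ is a compact Lie algebra, $D=\ad(Y)|_W$ for some $Y\in\gz(\gh)$. Proposition \ref{inner}, applied to $\ad(Y)$, shows that $\ad(Y)-D$ is inner. So $D$ is inner.
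\end{proof}

\begin{proof}[Proof of Corollary \ref{isom}]
An isometry of the universal cover carries $\nabla^c$ to the canonical connection of a conjugate presentation. By Theorem \ref{unique} the two connections coincide. Lifting isometries, we obtain $\Iso(M)\subset\Aff(\nabla^c)$.

The universal cover splits off $E$ as a Riemannian factor, so $E=0$. Then $\gl=\so(W)^\gh$ acts on $\gm$ by skew operators, and $L$ consists of isometries. The same holds for $G$ and, by Proposition \ref{allfields}, for $K$. Now apply Theorem \ref{main2}. The form of $L$ follows from Schur's lemma.
\end{proof}

\begin{nota}\label{reducible}
The de Rham factors of a simply connected naturally reductive space are naturally reductive \cite[Chapter X, \S5]{KN}, and its connected isometry group is the product of those of the factors. Corollary \ref{isom} handles the non-symmetric factors, and the symmetric ones are classical. For a quotient, the isometry algebra is the subalgebra fixed by the deck transformations. In this way $\Iso_0(M)$ is determined for every Riemannian naturally reductive space.
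\end{nota}

\begin{nota}
For the Heisenberg group of dimension $2n+1$, with its standard metric, $\gg=\R J\ltimes(\C^n\oplus\R Z)$. Here $J$ acts as the complex structure, $Z$ is central, and $[X,Y]=\langle JX,Y\rangle Z$ for $X,Y\in\C^n$. We have $\gh=\R J$ and $\gm=\C^n\oplus\R(Z+J)$. So $E=0$, $W=\C^n$ and $\gl=\mathfrak u(n)$, and $\ga/(\gg+\gk)\simeq\su(n)$. The formula of Theorem \ref{main} holds for $n=1$ and fails for all $n\geq2$.
\end{nota}

\section{Extension to parallel skew torsion}

Let $\nabla$ be a connection on $M$ with torsion $T$ and curvature $R$. For a field $X$, consider the endomorphism field
$$A_X=\mathcal L_X-\nabla_X=-\nabla X-T_X.$$
The field $X$ is affine if and only if $\nabla_YA_X=R(X,Y)$ for all $Y$ \cite[Chapter VI, \S2]{KN}. The holonomy algebras form a parallel subbundle $\hol\subset\End(TM)$, in which $R$ takes its values. The Lie algebra $\mathfrak{tr}(\nabla)$ of $\Tr(\nabla)$ consists of the affine fields $X$ for which $A_X$ is a section of $\hol$.

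\begin{proof}[Proof of Theorem \ref{skew}]
Let $\gk$ be the space of parallel fields, and let $Z\in\gk$. Then $A_Z=-T_Z$ is parallel, and $R(Z,\cdot)=0$ by \eqref{pair}. So $Z$ is affine. If $X\in\mathfrak{tr}(\nabla)$, then $[X,Z]=A_XZ=0$, because $\hol$ annihilates $Z$. It remains to show that $\mathfrak{aff}(\nabla)=\mathfrak{tr}(\nabla)+\gk$.

Since the torsion is skew, the Levi-Civita connection is the symmetrization of $\nabla$. So a $\nabla$-affine field $X$ is also affine for the Levi-Civita connection. As $M$ is compact, $X$ is a Killing field by Yano's theorem \cite[Chapter VI, \S3]{KN}, and hence $A_X$ is skew. On skew endomorphisms we use the inner product $\langle P,Q\rangle=-\trace(PQ)$.

Let $\beta(X)$ be the component of $A_X$ orthogonal to $\hol$. It is parallel, because $\nabla_YA_X=R(X,Y)$ lies in $\hol$. Thus $\beta$ is a linear map from $\mathfrak{aff}(\nabla)$ to the Euclidean space of parallel skew endomorphisms, and its kernel is $\mathfrak{tr}(\nabla)$. It suffices to prove that if $\Theta=\beta(X)$ is orthogonal to $\beta(\gk)$, then $\Theta=0$.

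Define a field $Z$ by $\langle Z,Y\rangle=\langle\Theta,T_Y\rangle$. It is parallel, and
$$|Z|^2=\langle\Theta,T_Z\rangle=-\langle\Theta,A_Z\rangle=-\langle\Theta,\beta(Z)\rangle=0.$$
Because the torsion is skew, the Riemannian divergence can be computed with $\nabla$. Therefore
$$\operatorname{div}(\Theta X)=\trace(\Theta\circ\nabla X)=\langle\Theta,A_X\rangle+\langle\Theta,T_X\rangle=|\Theta|^2+\langle Z,X\rangle=|\Theta|^2.$$
Integrating over $M$ gives $\Theta=0$.
\end{proof}

\begin{nota}\label{torus}
Consider the classical simply transitive affine action of $\R^2$ on the plane,
$$(a,b)\cdot(x,y)=(x+by+a+b^2/2,\ y+b).$$
The quotient by $\mathbb Z^2$ is a homogeneous torus with a complete connection for which $T=0$ and $R=0$. The field $X=y\,\partial_x+\partial_y$ descends to it and is affine, with $A_X\neq0$. But $\hol=0$, so $A_Y=0$ for every infinitesimal transvection $Y$ and for every parallel field $Y$. Hence $X$ is not a sum of such fields. So Theorem \ref{skew} fails without a parallel metric. The example also shows that in Theorem \ref{main} the connection must be canonical: it is not enough that it be invariant and complete, with parallel torsion and curvature.
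\end{nota}

\end{document}
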